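\documentclass[10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, bm, mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\nfrak}{\mathfrak{n}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\dfrak}{\mathfrak{d}}
\newcommand{\ec}{\mathfrak{e}}
\newcommand{\pitilde}{\widetilde{\pi}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\nm}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
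\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Drinfeld eigenforms from their eigenvalues]{Recovering the expansion of a Drinfeld eigenform from its Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for all the $u$-expansion coefficients of a cuspidal Hecke eigenform for $\GL_2(\FF_q[\theta])$ in terms of its weight and its eigenvalues. It applies to scalar Drinfeld modular forms and to vectorial forms over Tate algebras, under a non-degeneracy condition on the eigenvalues. We prove that this condition holds for every vectorial eigenform of weight two, for all $q$ and in any number of variables. We also compute the Mellin transform of Teitelbaum's measure of such a form as a determinant. In the scalar case we identify the period of the form and relate it to special values of the Euler product of its eigenvalues.
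\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The idea behind this paper is already visible in the Eisenstein series of weight $k$ for $\SL_2(\ZZ)$. Apart from its constant term, this series is
\[\sum_{a\geq1}\varphi(az),\qquad \varphi(z)=\sum_{n\geq 1}n^{k-1}e^{2\pi i nz},\]
and $\varphi$ satisfies the \emph{Kubert identities} $\sum_{b\bmod a}\varphi(\frac{z+b}{a})=a^k\varphi(z)$; see Milnor \cite{Mil}. One has no need of such a description for classical cusp forms, because Hecke's theory gives their Fourier coefficients directly from their eigenvalues.

Nothing comparable has been available for Drinfeld modular forms. Let $A:=\FF_q[\theta]$ and $\Gamma:=\GL_2(A)$. The eigenvalues $\lambda(a)$ of a Hecke eigenform are indexed by the set $A_+$ of monic polynomials, while the coefficients of its expansion in Goss' uniformizer $u$ are indexed by the integers. How to pass from the former to the latter is a question as old as the papers of Goss \cite{Go1} and Gekeler \cite{Gek}. It is discussed in the introductions of \cite{Arm,Pet} and in the closing remark of Pellarin and Perkins \cite{PP}, and the poor understanding of $u$-expansions is the first obstacle to modularity listed in the recent paper \cite{GG}.

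The known answers are of two kinds. L\'opez \cite{Lop} and Petrov \cite{Pet} found cusp forms with \emph{$A$-expansions} $\sum_a c_a\varphi(az)$, where $\varphi$ is a Goss polynomial in $u$. Perkins \cite{Per} twisted these by Dirichlet characters, and such expansions are interpolated by the vectorial Eisenstein series of \cite{PP,Pel}. In all these cases $\lambda(a)$ is a power of $a$, up to a Dirichlet character. On the other hand, Armana \cite{Arm} and El-Guindy \cite{ElG} obtained formulas for certain sparse families of coefficients. B\"ockle \cite{Boc} proved that the eigenvalues of a cuspidal eigenform always come from a Hecke character, but this does not say what the form is. Already for $q=3$, the eigenform $gh^2$ of weight $10$ has no $A$-expansion \cite[\S2]{Pet}.

We describe our main result, Theorem \ref{main}, assuming for simplicity that $q=p$ is prime; the theorem itself holds for all $q$. Let $f$ be a cuspidal eigenform of weight $k\geq2$ for the representation $\rho_s:=\rho_{t_1}^*\otimes\cdots\otimes\rho_{t_s}^*$ of \cite[\S1]{PP}. The case $s=0$ is that of scalar forms. The eigenvalues have the shape $\lambda(a)=a\cdot a(x_1)\cdots a(x_n)$, and we set
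\[R:=\frac{(\theta-t)^{k-2}(t_1-t)\cdots(t_s-t)}{(x_1-t)^2\cdots(x_n-t)^2},\qquad \Ccal_R(F):=\Ccal(RF),\]
where $\Ccal(\sum c_jt^j)=\sum c_{pj-1}t^{j-1}$ is the Cartier operator. Suppose that $f$ is \emph{regular} (Definition \ref{admissible}). We show that $\Ccal_R$ fixes a non-zero polynomial $G$, unique up to a scalar, and that the first coordinate of $f$ is proportional to
\begin{equation}\label{introformula}
\sum_{a\in A_+}\frac{a^k\,a(t_1)\cdots a(t_s)}{\lambda(a)}\,\varphi(az),
\end{equation}
where
\[\varphi=\sum_{N_1,\dots,N_n\geq1}\binom{N_1+\cdots+N_n}{N_1,\dots,N_n}\gamma_{N_1}(x_1)\cdots\gamma_{N_n}(x_n)\,u^{1+N_1+\cdots+N_n}.\]
Here the $\gamma_N$ are the rational functions
\[\gamma_N=\sum\binom{N}{n_0,\dots,n_N}(t-\theta)^{c_0}\,\Ccal_R\Bigl((t-\theta)^{c_1}\,\Ccal_R\bigl(\cdots\Ccal_R((t-\theta)^{c_N}G)\cdots\bigr)\Bigr).\]
The last sum runs over the $n_\nu\geq0$ with $\sum n_\nu=N$ and $\sum n_\nu p^{-\nu}=1$, and the $c_\nu$ are the carries in the latter addition. Moreover, \emph{every} eigenform of weight two is regular. So the question has a complete answer in weight two, for all $s$.

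The paper is organized around the measures which Teitelbaum \cite{Tei} attached to cusp forms. We recall them in \S\ref{tools}. In \S\ref{kubert} we construct a solution of the Kubert identities from $R$ and $G$, and from it a translation invariant eigenmeasure. The heart of the paper is \S\ref{mellin}, where we compute the Mellin transform of this measure as a determinant (Theorem \ref{mellinthm}). Such transforms were introduced by Goss \cite{Go2} as a second kind of $L$-function of a cusp form; see \cite{Yan} for the discriminant function. Our formula expresses them in terms of the Hecke eigenvalues. It also exhibits a functional equation, which gives modularity, as in Hecke's converse theorem.

In \S\ref{counting} we prove that every regular eigenmeasure arises in this way. The equation $\Ccal_R(G)=G$ contains the Bethe ansatz equations of the $\mathfrak{sl}_2$ Gaudin model, and we count its solutions by letting the $t_i$ collide, an idea used in characteristic zero by Reshetikhin and Varchenko \cite{RV}. Similar equations govern the Hasse invariants of indigenous bundles \cite{BW}. The $u$-expansions are obtained in \S\ref{expansions}. As a by-product we find the period of a regular scalar eigenform, and an analogue of the theorems of Manin and Shimura on critical values (Corollary \ref{periods}). We end with explicit families, the first member of which is $gh^2$.

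Regularity is a real restriction when $k>2$. For instance, it excludes $x_j=\theta$, which happens for Petrov's forms with eigenvalues $a^n$, $n\geq2$. We do not treat these degenerate cases, nor congruence subgroups.

\begin{problem}
Find the limiting form of \eqref{introformula} when the Frobenius orbits of the $x_j$ meet each other or the orbit of $\theta$, or when $G$ vanishes at some $x_j$.
\end{problem}

\section{Basic tools}\label{tools}

Let $q=p^e$. We use the notations $K$, $K_\infty$, $\CC_\infty$, $\Omega$, $|z|_\Im$, $\pitilde$ and $\tau$ of \cite{PP}, and $\pfrak$ always denotes an irreducible element of $A_+$. We write $\ec(z)$ for the Carlitz exponential of $\pitilde z$, so that $u=1/\ec$. The Anderson--Thakur function $\omega(t)=\sum_{j\geq0}\ec(\theta^{-j-1})t^j$ satisfies $\tau\omega=(t-\theta)\omega$. It is meromorphic, has no zeros, and has its poles at the $\theta^{q^i}$, $i\geq0$.

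Throughout, $B$ is an Artinian local $\FF_q$-algebra and $\kk$ is an algebraically closed field containing $\FF_q$.

\subsection{Points and the Cartier operator}
We set
\[\Pcal=\Pcal_B:=A\otimes_{\FF_p}B=\prod_{\iota\in\ZZ/e\ZZ}B[t],\qquad \Kcal:=\prod_{\iota\in\ZZ/e\ZZ}B((1/t))\supset K_\infty.\]
Here $t=\theta\otimes1$, and $c\in\FF_q\subset A$ becomes $c^{p^\iota}$ on the component $\iota$. A \emph{point} is a ring homomorphism $x:A\to B$, written $a\mapsto a(x)$. It lies on one component, where it has the coordinate $\theta(x)$. If $q=p$, a point is just an element of $B$.

The point $x^p$ is defined by $a(x^p)=a(x)^p$. Over $\kk$, the \emph{orbit} of $x$ is $\{x^{p^\nu}:\nu\in\ZZ\}$, and $x$ is \emph{transcendental} if it is injective. On the component of $x$ we put
\[\ell_x:=\theta(x)-t,\qquad \varepsilon_x:=(t-\theta(x))^{-1},\]
and on the other components $\ell_x:=1$, $\varepsilon_x:=0$. Rational functions are identified with their expansions in $\Kcal$.

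For $F\in\Kcal$, let $[F]\in\Pcal$ be the polynomial part, and let $\Res F$ be the sum over the components of the coefficients of $1/t$. For rational $F$ this is the sum of the finite residues. Define $B$-linear operators $\sigma$ and $\Ccal$ by
\[(\sigma F)_\iota(t):=F_{\iota+1}(t^p),\qquad (\Ccal F)_{\iota+1}:=\sum_jc_{pj-1}t^{j-1}\ \text{ if }F_\iota=\sum_jc_jt^j,\]
and write $\Ccal_H(F):=\Ccal(HF)$. Then $(\sigma F)(x)=F(x^p)$, $\sigma a=a^p$ for $a\in A$, $\sigma\ell_{x^p}=\ell_x^p$, and
\begin{equation}\label{rules}
\Ccal(F\,\sigma H)=H\,\Ccal F,\qquad \Res\Ccal F=\Res F,\qquad \Ccal\varepsilon_x=\varepsilon_{x^p},\qquad\Ccal\varepsilon_x^2=0.
\end{equation}

For $H\in\Pcal$ and $a\in A_+$, let $H\nm a$ be the determinant of multiplication by $H$ on $\Pcal/a\Pcal$. It is multiplicative in $H$ and in $a$, and $\ell_x\nm a=a(x)$. We use the last formula for non-monic $a$ too, and we extend the symbol to quotients whenever this makes sense. Put $L(H):=\sum_{a\in A_+}H\nm a$. If $T$ is an indeterminate, Anderson's trace formula for the affine line \cite{And,BP} reads
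\begin{equation}\label{trace}
L(TH)=\det(1-T\Ccal_H\mid\Pcal)\qquad(H\in\Pcal).
\end{equation}
The operator lowers large degrees, and the determinant is taken on the polynomials of degree less than any sufficiently large bound. As \eqref{trace} is a polynomial identity in the coefficients of $H$, it holds over every $B$.

\begin{lemma}\label{independence}
Let $x_1,\dots,x_n$ be transcendental points over $\kk$ with distinct orbits, and let $Q=\prod\ell_{x_j}$.

1. The vectors $((a'/a)(x_j))_j$, $a\in A_+$, span $\kk^n$.

2. Suppose that $Q_1=\prod_i\ell_{y_i}$ satisfies $Q_1\nm a=Q\nm a$ for all $a\in A_+$. Then each $y_i$ is in the orbit of some $x_j$. If $Q_1\neq Q$, then $Q_1$ has a multiple root and $Q_1=Q\,\sigma(h)/h$, where $h$ is a product of functions $\ell_y$ and vanishes at some $x_j$.
\end{lemma}

\begin{proof}
The subgroup $\{(a(x_j),a'(x_j))_j:a\in A\}$ is Zariski dense in $\kk^{2n}$. Indeed, otherwise a non-zero additive polynomial would vanish on it. This would be a linear relation on $\Pcal$ among values and derivatives at the distinct points $x_j^{p^\nu}$, which is impossible. Part 1 follows.

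In part 2 the $y_i$ are transcendental, since $Q_1\nm a\neq0$. Raise the identity to the power $q-1$, so that it holds for all $a$, and apply the density statement to representatives of the orbits involved. We find that the $y_i$ lie in the orbits of the $x_j$, and that those in the orbit of $x_j$ are points $x_j^{p^{-\nu_i}}$ with $\sum p^{-\nu_i}=1$. If the largest $\nu_i$ is positive, it occurs at least $p$ times, and we may replace a factor $\ell_y^p=\sigma\ell_{y^p}$ by $\ell_{y^p}$. We repeat this until $\ell_{x_j}$ is produced, and take for $h$ the product of all the factors $\ell_{y^p}$ introduced.
\end{proof}

\subsection{Measures}\label{measures}
Fix a finite family $(t_i)_{i\in\Sigma}$ of points, not necessarily distinct, with $a(t_i)\in B^\times$ for all $a\neq0$. We call them the \emph{legs}, and set $W:=\prod\ell_{t_i}$. Let $\Vcal$ be the module of polynomials in variables $z_i$, $i\in\Sigma$, of degree at most one in each. A \emph{test function} is a locally constant map $F:\mathbb{P}^1(K_\infty)\to\Vcal$. The group $\Gamma$ acts by
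\[(F|\gamma)(y,(z_i)):=\prod_i(c(t_i)z_i+d(t_i))\cdot F\bigl(\gamma y,(\gamma(t_i)z_i)\bigr),\qquad\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right).\]
Let $\Mcal(W)$ be the module of $\SL_2(A)$-invariant linear forms on test functions which vanish on the functions independent of $y$.

Let $\St$ be the Steinberg module of $\SL_2(\FF_q)$, that is, the functions on $\mathbb{P}^1(\FF_q)$ modulo constants. It is simple and self-dual. Over $\kk$, we write $\st(W)$ for its Jordan--H\"older multiplicity in $\Vcal$; compare with \cite{BGP}. Put $\mfrak:=\{y\in K_\infty:|y|<1\}$.

\begin{lemma}\label{upperbound}
The values of $\mu\in\Mcal(W)$ on the functions $1_D\prod_{i\in I}z_i$, with $D$ compact open and $I\subset\Sigma$, are linear combinations of those with $D=\mfrak$. The coefficients are polynomials over $\FF_q$ in the $\theta(t_i)$, independent of $\mu$. Over $\kk$ we have $\dim\Mcal(W)\leq\st(W)$.
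\end{lemma}

\begin{proof}
The quotient of the Bruhat--Tits tree by $\SL_2(A)$ is a half-line \cite[II.1.6]{Ser}. So every disc, or its complement, is a translate of some $\{|y|\leq q^d\}$ with $d\geq0$. The latter is a disjoint union of discs $b+\mfrak$, $b\in A$. This proves the first claim. In particular, restriction to the functions factoring through $\mathbb{P}^1(\FF_q)$ embeds $\Mcal(W)$ in $\Hom_{\SL_2(\FF_q)}(\St\otimes\Vcal,\kk)$.
\end{proof}

\subsubsection{Periodic measures}
An element $b\in A$ acts on pairs by the translation $(y,z_i)\mapsto(y+b,z_i+b(t_i))$ and by the multiplication $(y,z_i)\mapsto(by,b(t_i)z_i)$. A \emph{periodic measure} is a translation invariant linear form on the test functions with compact support in $K_\infty$. Integrating over $\mfrak$, we also view it as a linear form on translation invariant functions. By restriction, $\Mcal(W)$ embeds in the periodic measures.

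Let $E$ be the $B$-module spanned by the translation invariant additive functions
\[v_a:=\Res(ay)\quad(a\in A),\qquad z_i-[y](t_i)\quad(i\in\Sigma).\]
The algebra of all translation invariant locally constant functions $K_\infty\to B[z_i:i\in\Sigma]$ is the symmetric algebra of $E$ modulo the relations $v_a^p=v_a$. To $v\in E$ we attach $B$-linearly a rational function $\hat v$, its \emph{symbol}. The symbols of the above generators are $a$ and $-\varepsilon_{t_i}$. Since $[y](t_i)=\Res(y\varepsilon_{t_i})$, the composite $v\circ a$ of $v$ with multiplication by $a$ has symbol $a\hat v$.

Convolution of periodic measures is defined by $(\mu*\mu')(F):=(\mu\otimes\mu')F(y+y',z+z')$. For $a\in A_+$ we set
\[(U_a\mu)(F):=\mu(F\circ a),\qquad (V_a\mu)(F):=\mu\Bigl(\sum_{b\bmod a}F\Bigl(\frac{y+b}a,\frac{z_i+b(t_i)}{a(t_i)}\Bigr)\Bigr).\]
The first formula makes sense for $a\in\FF_q^\times$ as well. Let $\delta_{b/a}$ be evaluation at $(b/a,(b/a)(t_i))$. We have $U_\pfrak V_\pfrak=0$, the operators $U_a$ and $V_b$ commute for coprime $a,b$, and
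\begin{equation}\label{VU}
V_aU_a\mu=\sum_{b\bmod a}\delta_{b/a}*\mu.
\end{equation}
A polynomial of degree $N$ sums to zero over an $\FF_p$-vector space of dimension greater than $N$. Hence $V_a\mu$ vanishes on products of $N$ elements of $E$ when $\deg a>N$, and arbitrary series in the $V_a$ converge. Define $\mathsf{T}_\pfrak:=U_\pfrak+W\nm\pfrak V_\pfrak$.

\begin{lemma}\label{formal}
Let $\chi:A_+\to B^\times$ be totally multiplicative. The operator
\[\sum_{a\in A_+}W\nm a\chi(a)^{-1}V_a=\prod_\pfrak\bigl(1-W\nm\pfrak\chi(\pfrak)^{-1}V_\pfrak\bigr)^{-1}\]
maps the common $\chi$-eigenspace of the $U_\pfrak$ bijectively onto that of the $\mathsf{T}_\pfrak$.
\end{lemma}

\begin{proof}
We have $\mathsf{T}_\pfrak-\chi(\pfrak)=(U_\pfrak-\chi(\pfrak))(1-W\nm\pfrak\chi(\pfrak)^{-1}V_\pfrak)$, and $U_\pfrak$ commutes with the factors at the other primes.
\end{proof}

\subsection{Cusp forms and their residues}\label{cuspforms}
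Let $s\geq0$ and $k\geq2$. Let $\TT_s$ be the Tate algebra in $t_1,\dots,t_s$, and let $\KK$ be a complete algebraically closed valued field containing it, with the Gauss norm; for $s=0$ take $\KK=\CC_\infty$. Recall that $\rho^*_t(\gamma)$ is the inverse transpose of $\gamma(t)$. As in \cite{PP,Pel}, a \emph{cusp form} of weight $k$ and type $m$ for $\rho_s$ is a rigid analytic $f:\Omega\to\TT_s^{2^s}$ with
\[f(\gamma z)=(cz+d)^k(\det\gamma)^{-m}\rho_s(\gamma)f(z)\qquad(\gamma\in\Gamma),\]
which tends to $0$ as $|z|_\Im\to\infty$. Let $\SSS_k(\rho_s)$ be the direct sum over $m$ of these modules, tensored with $\KK$.

We pair the values of $f$ with polynomials $P(z_1,\dots,z_s)$ of degree at most one in each variable. On each tensor factor the pairing is $\binom{f_1}{f_2}\cdot1=f_1$, $\binom{f_1}{f_2}\cdot z_i=-f_2$. Thus $f\cdot1$ is the first coordinate $[f]_1$, which has a $u$-expansion. The Hecke operators of \cite{PP,Pel} are given by
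\[(T_\pfrak f)(z)\cdot P=\pfrak^k\prod_{i=1}^s\pfrak(t_i)\,f(\pfrak z)\cdot P\Bigl(\frac{z_i}{\pfrak(t_i)}\Bigr)+\sum_{b\bmod\pfrak}f\Bigl(\frac{z+b}\pfrak\Bigr)\cdot P\bigl(\pfrak(t_i)z_i-b(t_i)\bigr).\]
An \emph{eigenform} is a non-zero common eigenvector of the $T_\pfrak$ in $\SSS_k(\rho_s)$. We extend its eigenvalues $\lambda(\pfrak)$ multiplicatively to $A_+$.

When dealing with $\SSS_k(\rho_s)$, we take as legs $t_1,\dots,t_s$ and $k-2$ copies of $\theta$, all on the component $0$. For a disc $D$, let $\Res_D$ be the residue along the corresponding annulus of $\Omega$, oriented so that $\Res_Ddz/(z-y)=1$ for $y\in D\subset K_\infty$. Set
\[\mu_f(1_DP):=\Res_D\bigl(f(z)\cdot P(z_1,\dots,z_s,z,\dots,z)\,dz\bigr)\qquad(P\in\Vcal).\]
Teitelbaum \cite{Tei} proved that, for a congruence subgroup and $k\geq2$, the residue map is an isomorphism from scalar cusp forms to equivariant harmonic cocycles.

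\begin{lemma}\label{residues}
The map $f\mapsto\mu_f$ embeds $\SSS_k(\rho_s)$ in $\Mcal(W)$, and $\mu_{T_\pfrak f}=\pfrak\,\mathsf{T}_\pfrak\mu_f$. It is surjective if $k=2$. If $s=0$, its image consists of the measures which are symmetric in the $z_i$.
\end{lemma}

\begin{proof}
The residue theorem and the transformation law give $\mu_f\in\Mcal(W)$, and a change of variables gives the formula for $T_\pfrak$. The case $s=0$ is Teitelbaum's theorem.

If $f$ is $\TT_s$-valued, the coordinates of its specialization at a point of $\overline{\FF}_q^s$ are cusp forms for a principal congruence subgroup. If $\mu_f=0$, all these specializations vanish, so $f=0$. By Lemma \ref{upperbound} and flatness, injectivity persists after tensoring with $\KK$.

Let $k=2$. By Lemma \ref{upperbound}, $\Mcal(W)$ is spanned by measures with values in $\FF_q[t_1,\dots,t_s]$, and these are bounded. For such a $\mu$, the Poisson integral $f(z)\cdot P:=\mu(P/(z-y))$ is rigid analytic, tends to $0$ at infinity, and has residues $\mu$. It has weight two under $\SL_2(A)$, because $(\gamma z-\gamma y)^{-1}-(cz+d)^2(z-y)^{-1}$ does not depend on $y$. So it is a sum of cusp forms of the various types.
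\end{proof}

\section{Solutions of the Kubert identities}\label{kubert}

\subsection{Admissible pairs}
We return to arbitrary legs. Given points $x_1,\dots,x_n$, with $n\geq0$, we write
\[Q:=\ell_{x_1}\cdots\ell_{x_n},\qquad R:=W/Q^2.\]

\begin{definition}\label{admissible}
1. A pair $(Q,G)$, with $G\in\Pcal$, is \emph{admissible} if:
\begin{itemize}
\item[(A1)] over an algebraic closure of the residue field of $B$, the $x_j$ are transcendental, and their orbits are distinct and contain no leg;
\item[(A2)] $R\nm c=1$ for all $c\in\FF_q^\times$;
\item[(A3)] $\Ccal_R(G)=G$, and $G$ is non-zero modulo the maximal ideal of $B$.
\end{itemize}

2. Over $\kk$, we call $Q$ \emph{regular} if it satisfies (A1) and
\begin{itemize}
\item[(A4)] the elements of $\Pcal$ fixed by $\Ccal_R$ form a space of dimension at most one, and no non-zero element of this space vanishes at any $x_j$.
\end{itemize}

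3. An eigenform is \emph{regular} if $\lambda(a)=a\,Q\nm a$ for a regular $Q$.
\end{definition}

By Lemma \ref{independence}, the eigenvalues of a regular eigenform determine $Q$. Note that the existence of $G$ is not part of the definition of regularity.

Let $H$ be a product of functions $\ell_x^{\pm1}$ with $H\nm c=1$ for $c\in\FF_q^\times$. This means that $q-1$ divides $\sum p^\iota\deg H_\iota$. Hence there are unique integers $d_\iota=d_\iota(H)$ with
\begin{equation}\label{degrees}
\deg H_\iota+d_\iota=p\,d_{\iota+1}.
\end{equation}
The product of the leading coefficients $(-1)^{\deg H_\iota}$ is then $1$.

If $G\neq0$ is fixed by $\Ccal_R$, no component of $G$ vanishes. Under (A2), the integers $e_\iota=\deg G_\iota+1-d_\iota(R)$ satisfy $e_{\iota+1}\leq e_\iota/p$. Therefore
\begin{equation}\label{degG}
0\leq\deg G_\iota<d_\iota(R).
\end{equation}
By \eqref{rules}, the equation $\Ccal_R(G)=G$ is equivalent to the system
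\begin{equation}\label{system}
\Res_{x_j}(RG)=0\quad(1\leq j\leq n),\qquad \Ccal[RG]=G.
\end{equation}

\begin{lemma}\label{gauge}
Suppose that $W=\ell_y^pW_0$ and that $Q$ satisfies (A1). Put $R_1=\ell_{y^p}W_0/Q^2$. Then $\Ccal_R(\ell_{y^p}F)=\ell_{y^p}\Ccal_{R_1}(F)$, and multiplication by $\ell_{y^p}$ is a bijection from the polynomials fixed by $\Ccal_{R_1}$ to those fixed by $\Ccal_R$.
\end{lemma}

\begin{proof}
We have $\Ccal_R(G)=\ell_{y^p}\,\Ccal(W_0G/Q^2)$, and the last factor has no pole at $y^p$.
\end{proof}

\subsection{The measure attached to an admissible pair}\label{construction}
Let $(Q,G)$ be admissible. Let $B_j$ be the ring obtained from $B$ by freely adjoining a compatible system of $p$-power roots of $\theta(x_j)$. It is the direct limit of the rings $\Pcal/\sigma^r(\ell_{x_j})$ along $\sigma$, and it is not reduced. It carries points $x_{j,\nu}$ with $x_{j,0}=x_j$ and $x_{j,\nu+1}^p=x_{j,\nu}$. For $v_1,\dots,v_N\in E$, put
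\begin{equation}\label{Ydef}
Y_j(v_1\cdots v_N):=\sum_{\substack{\nu_1,\dots,\nu_N\geq0\\ p^{-\nu_1}+\cdots+p^{-\nu_N}=1}}\hat v_1(x_{j,\nu_1})\cdots\hat v_N(x_{j,\nu_N})\in B_j.
\end{equation}
The sum is finite, as all $\nu_i<N$, and $Y_j(1)=0$.

Suppose that $v_1=\cdots=v_p$. The terms in which $\nu_1,\dots,\nu_p$ are not all equal cancel by cyclic symmetry. Since $a(x_{j,\nu})^p=a(x_{j,\nu-1})$, we get $Y_j(v_a^pF)=Y_j(v_aF)$. Thus $Y_j$ is a periodic measure. Since $\prod_ia(x_{j,\nu_i})=a(x_j)$ in each term, it satisfies $U_aY_j=a(x_j)Y_j$ for all $a\neq0$.

The polynomial $G$ allows us to come back from $B_j$ to $B$. Define a $B$-linear map
\[\Pi_j:B_j\to B,\qquad \Pi_j(F(x_{j,r})):=\bigl(\Ccal_R^r(GF)\bigr)(x_j)\qquad(F\in\Pcal).\]
The right side makes sense, because the poles of $\Ccal_R^r(GF)$ are among the $x_l^{p^\nu}$ with $\nu\geq1$. It vanishes if $\sigma^r(\ell_{x_j})$ divides $F$. It is compatible with a change of $r$, because $\Ccal_R(G\,\sigma F)=GF$. By \eqref{rules}, if $F_\nu$ is a rational function without pole at $x_{j,\nu}$, then
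\begin{equation}\label{Piproduct}
\Pi_j\Bigl(\prod_{\nu=0}^rF_\nu(x_{j,\nu})\Bigr)=\Bigl(F_0\,\Ccal_R\bigl(F_1\,\Ccal_R(\cdots\Ccal_R(F_rG)\cdots)\bigr)\Bigr)(x_j).
\end{equation}

\begin{definition}
We set $\phi:=(\Pi_1Y_1)*\cdots*(\Pi_nY_n)$, with $\phi=\delta_0$ if $n=0$, and
\begin{equation}\label{mudef}
\mu_{Q,G}:=\sum_{a\in A_+}(W/Q)\nm a\,V_a\phi=\sum_{a\in A_+}R\nm a\sum_{b\bmod a}\delta_{b/a}*\phi.
\end{equation}
\end{definition}

We have $U_a\phi=Q\nm a\phi$, so the two sums agree by \eqref{VU}. By Lemma \ref{formal},
\begin{equation}\label{eigen}
\mathsf{T}_\pfrak\mu_{Q,G}=Q\nm\pfrak\mu_{Q,G},\qquad U_c\mu_{Q,G}=Q\nm c\mu_{Q,G}\quad(c\in\FF_q^\times).
\end{equation}
The measure $\phi$ vanishes on products of fewer than $n$ elements of $E$, and $\sum_b\delta_{b/a}$ vanishes on constants if $a\neq1$. Hence
\begin{equation}\label{leading}
\mu_{Q,G}(v_1\cdots v_n)=\prod_jG(x_j)\cdot\sum_{\pi\in\mathfrak{S}_n}\prod_j\hat v_{\pi(j)}(x_j).
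\end{equation}

\section{Mellin transforms}\label{mellin}

In this section $(Q,G)$ is admissible and $\mu:=\mu_{Q,G}$. Our aim is to prove that $\mu\in\Mcal(W)$.

\subsection{Definitions}
Let $\xi\in\Pcal^\times$ be equal to a product of factors $(1-\eta t)^{\pm1}$, with $\eta\in B$ nilpotent, on the component $0$, and to $1$ elsewhere. Then $a\mapsto\xi\nm a$ extends to a locally constant character of the group of monic elements $y=\theta^d(1+y_1\theta^{-1}+\cdots)$ of $K_\infty$. Indeed, the factor $1-\eta t$ gives $1+y_1\eta+y_2\eta^2+\cdots$. For $I\subset\Sigma$ put $W_I:=\prod_{i\in I}\ell_{t_i}$, $z_I:=\prod_{i\in I}z_i$, and
\[\alpha:=T\xi W_I,\qquad\beta:=W/\alpha=T^{-1}\xi^{-1}W_{\Sigma\setminus I}.\]
Let $F_{\xi,I,d}$ be the function equal to $\xi\nm y z_I$ on the monic $y$ of degree $d$, and to zero elsewhere. The \emph{Mellin transform} of a periodic measure $\psi$ is
\[M(\psi,\alpha):=\sum_{d\in\ZZ}\psi(F_{\xi,I,d})\,T^{ed}\in\BB:=B((1/T)).\]
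The terms with $d$ large vanish, since the sum of the translates of $F_{\xi,I,d}$ is then zero. For the measure of a scalar cusp form, the coefficient of $T^0$ is the integral of $\xi\nm yy^{|I|}$ over the one-units; these are the twisted moments of the kind considered in \cite{Go2}.

We have $M(V_a\psi,\alpha)=\alpha\nm a^{-1}M(\psi,\alpha)$. So an Euler product splits off:
\begin{equation}\label{euler}
M(\mu,\alpha)=L(\beta/Q)\,M(\phi,\alpha).
\end{equation}

\subsection{A pairing between solutions of Mahler equations}
We now take coefficients in the Artinian local ring $\BB$. Define
\[\kappa_\alpha:\Pcal\to\Pcal,\quad \kappa_\alpha(H):=\Ccal(\alpha[H/Q]),\qquad\Lambda(\alpha):=\det(1-\kappa_\alpha)\in1+TB[T].\]
As $\Lambda(\alpha)$ is a unit of $\BB$, the operator $1-\kappa_\alpha$ is invertible. The form $\Res$ identifies $\Kcal/\Pcal$ with the dual of $\Pcal$. For $g\in\Kcal$ put $\dfrak g:=Qg-\alpha\,\sigma g$, and let
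\[\Ncal_\alpha:=\{g\in\Kcal:\dfrak g\in\Pcal\}/\Pcal.\]
By \eqref{rules}, $\Ncal_\alpha$ is the annihilator of $(Q-\Ccal_\alpha)\Pcal=(1-\kappa_\alpha)(Q\Pcal)$. It is therefore free, with the basis $g_1,\dots,g_n$ defined by
\[\Res(g_jH)=\bigl((1-\kappa_\alpha)^{-1}H\bigr)(x_j)\qquad(H\in\Pcal).\]
Replacing $\alpha$ by $\beta$ we get $\Lambda(\beta)\in1+T^{-1}B[T^{-1}]$, an operator $\dfrak^*$, and a basis $g_1^*,\dots,g_n^*$ of $\Ncal_\beta$.

A representative $g$ of a class in $\Ncal_\alpha$ is \emph{normalized} if $(\dfrak g/\alpha)'(x_j)=0$ for all $j$. Adding $h\in\Pcal$ to $g$ adds $(Q'h/\alpha)(x_j)$ to this derivative. So normalized representatives exist, and they are unique modulo $Q\Pcal$. For normalized representatives $g$, $g^*$ of classes in $\Ncal_\alpha$, $\Ncal_\beta$, set
\[(g,g^*):=\Res\bigl(G\,g^*\,\dfrak g/Q\bigr),\qquad H_g:=\Ccal\bigl(\beta G\,\dfrak g/Q^2\bigr).\]

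\begin{lemma}\label{pairing}
We have $H_g\in\Pcal$ and $(g,g^*)=\Res(g^*H_g)=-(g^*,g)$. In particular, the pairing depends only on the classes.
\end{lemma}

\begin{proof}
At $x_j$, the function $RG$ has at most a double pole, with zero residue. This property survives multiplication by a function with zero derivative at $x_j$. Hence
\[\beta G\,\dfrak g/Q^2=RG\cdot(\dfrak g/\alpha)\quad\text{and}\quad G\,\dfrak g\,\dfrak^*g^*/Q^2=RG\cdot(\dfrak g/\alpha)(\dfrak^*g^*/\beta)\]
have no residues. The first fact gives $H_g\in\Pcal$. The second gives
\[\Res(g^*H_g)=\Res\bigl(G\,\dfrak g\cdot\beta\sigma g^*/Q^2\bigr)=\Res\bigl(G\,\dfrak g\,(Qg^*-\dfrak^*g^*)/Q^2\bigr)=(g,g^*).\]
Finally, multiply the identity
\[R\,\sigma(gg^*)=(g-\dfrak g/Q)(g^*-\dfrak^*g^*/Q)\]
by $G$ and apply $\Res$. By (A3) and \eqref{rules}, the left side gives $\Res(Ggg^*)$. The right side gives $\Res(Ggg^*)-(g,g^*)-(g^*,g)$.
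\end{proof}

\subsection{Two identities obtained by specialization at roots of unity}
Put $c_{j,\nu}:=\prod_{l=1}^\nu(Q/\alpha)(x_{j,l})$, which is divisible by $T^{-\nu}$. For $P\in\Pcal$ set
\[b_j(P):=\frac{\alpha(x_j)}{Q'(x_j)}\Bigl(\frac P\alpha\Bigr)'(x_j)+\sum_{\nu\geq1}c_{j,\nu-1}\Bigl(\frac P\alpha\Bigr)(x_{j,\nu}),\qquad b_j^*(P):=\sum_{\nu\geq0}\bigl(\Ccal_{\beta/Q}^\nu P\bigr)(x_j).\]
The second formula also makes sense if $P$ has poles at the $x_l^p$. For $h\in\Pcal$, the series $b_j(\dfrak h)$ telescopes to $0$. So $b_j(\dfrak g)$ depends only on the class of $g$.

\begin{proposition}\label{twoidentities}
For all $H_1,\dots,H_n\in\Pcal$ we have
\begin{align}
M(Y_1*\cdots*Y_n,\alpha)&=\Lambda(\alpha)\det\bigl(b_j(\dfrak g_i)\bigr),\label{first}\\
L(\beta/Q)\det\bigl(b_j^*(H_i)\bigr)&=\Lambda(\beta)\det\bigl(\Res(g_j^*H_i)\bigr).\label{second}
\end{align}
The first identity has coefficients in $B_1\otimes_B\cdots\otimes_BB_n$.
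\end{proposition}

\begin{proof}
Put $w_l:=\Ccal(\alpha\varepsilon_{x_l})/Q'(x_l)$, and define $w_l^*$ in the same way with $\beta$. Partial fractions give
\begin{equation}\label{partial}
\Ccal_{\alpha/Q}(H)=\kappa_\alpha(H)+\sum_lH(x_l)w_l\qquad(H\in\Pcal).
\end{equation}
The analogue for $\beta$ yields $b_j^*((1-\kappa_\beta)H)=H(x_j)+\sum_lb_j^*(w_l^*)H(x_l)$. So \eqref{second} reduces to
\begin{equation}\label{third}
L(\beta/Q)\det\bigl(\delta_{jl}+b_j^*(w_l^*)\bigr)=\Lambda(\beta).
\end{equation}

Neither \eqref{first} nor \eqref{third} involves $G$. Multiply \eqref{first} by $\Lambda(\alpha)^n$ to clear the denominators of the $g_i$. In each identity, the coefficient of a given power of $T$ is then a universal rational function of the legs, of the $\eta$'s, and of finitely many $\theta(x_{j,\nu})$. So we may take the legs to be indeterminates, and check each coefficient on a Zariski dense set of tuples $(x_j)$.

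We take points $x_j$ with values in $\overline\FF_q$, whose kernels are generated by distinct primes $\pfrak_j$ of large degree. Put $D_j:=e\deg\pfrak_j$, $D:=\min D_j$ and $\nfrak:=\prod\pfrak_j$. The zeros of $\nfrak\in\Pcal$ are simple, and they are the $x_{j,\nu}$ with $0\leq\nu<D_j$.

\emph{Step 1: a Dirichlet $L$-function.} For $b\in A/\pfrak_j$ put $r=(b/\pfrak_j')(x_j)\in\FF_{p^{D_j}}$. By partial fractions,
\[\delta_{b/\pfrak_j}(v)=\sum_{0\leq\nu<D_j}\hat v(x_{j,\nu})\,r^{p^{-\nu}}\qquad(v\in E).\]
So the measure $Y_j':=-\sum_{b\neq0}r^{-1}\delta_{b/\pfrak_j}$ is given by \eqref{Ydef}, with the summation taken over the $0\leq\nu_i<D_j$ such that $\sum p^{-\nu_i}\equiv1$ modulo $p^{D_j}-1$.

If $N\leq D_j$, this congruence is an equality. To see it, repeatedly replace $p$ equal terms $p^{-\nu}$ by one term $p^{-(\nu-1)}$, reading $\nu$ modulo $D_j$. After fewer than $N$ steps only the term $\nu=0$ is left. A step from $\nu=0$ to $\nu=D_j-1$ would have to be followed by $D_j-1$ further steps, so there is none.

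For a fixed power of $T$ and $D$ large, we may thus replace $Y_j$ by $Y_j'$. Now
\[Y_1'*\cdots*Y_n'=(-1)^n\prod_j\nfrak'(x_j)\sum_{b\in(A/\nfrak)^\times}Q\nm b^{-1}\delta_{b/\nfrak}.\]
Writing $L^\nfrak$ for the series $L$ restricted to the monic polynomials prime to $\nfrak$, we get
\begin{equation}\label{dirichlet}
M(Y_1'*\cdots*Y_n',\alpha)=(-1)^n\prod_j\nfrak'(x_j)\cdot\alpha\nm\nfrak^{-1}L^\nfrak(\alpha/Q).
\end{equation}
Since $\nfrak\nm a\in\FF_p$, we have $L^\nfrak(\alpha/Q)=L(\alpha\nfrak^{p-1}/Q)$. As $\nfrak^p=\sigma\nfrak$, formula \eqref{trace} gives
\[L^\nfrak(\alpha/Q)=\det(1-\Ucal\mid\nfrak^{-1}\Pcal),\qquad\Ucal:=\Ccal_{\alpha/Q}.\]

\emph{Step 2: a perturbation of rank $n$.} For $1\leq\nu<D_j$, let $f_{j,\nu}:=Q\varepsilon_{x_{j,\nu}}/Q(x_{j,\nu})$. Let $f_{j,0}$ be $Q$ times the polar part at $x_j$ of $\alpha(x_j)\varepsilon_{x_j}^2/(Q'(x_j)\alpha)$. Each $f_{j,\nu}$ has a single pole, at $x_{j,\nu}$, with residue $1$. So these functions form a basis of a complement of $\Pcal$ in $\nfrak^{-1}\Pcal$. By \eqref{rules} we have, modulo $\Pcal$,
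\[\Ucal f_{j,0}\equiv0,\qquad\Ucal f_{j,\nu}\equiv(\alpha/Q)(x_{j,\nu})f_{j,\nu-1},\qquad w_j\equiv(\alpha/Q')(x_j)f_{j,D_j-1}.\]

Let $\ev_j$ be the linear form which is evaluation at $x_j$ on $\Pcal$ and zero on all the $f_{l,\nu}$. It is evaluation at $x_j$ on every element of $\nfrak^{-1}\Pcal$ without pole there. Put $\Ucal_0:=\Ucal-\sum_jw_j\ev_j$. By \eqref{partial}, $\Ucal_0$ equals $\kappa_\alpha$ on $\Pcal$, and it is nilpotent modulo $\Pcal$. Hence $\det(1-\Ucal_0)=\Lambda(\alpha)$.

All this holds with $\beta$ in place of $\alpha$. In that case we obtain
\[\Lambda(\beta)=L^\nfrak(\beta/Q)\det\bigl(\delta_{jl}+\ev_j(1-\Ccal_{\beta/Q})^{-1}w_l^*\bigr).\]
For $\nu<D-1$, the function $\Ccal_{\beta/Q}^\nu w_l^*$ has no pole at the $x_j$. So this is \eqref{third} modulo $T^{-(D-1)}$, and \eqref{third} follows.

\emph{Step 3: the expansion at $T=\infty$.} We go back to $\alpha$ and put
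\[F_j:=\sum_{0\leq\nu<D_j}c_{j,\nu}f_{j,\nu},\qquad\Theta_j:=\frac{\alpha(x_j)}{Q'(x_j)\,c_{j,D_j-1}}.\]
Then $P_j:=(1-\Ucal)F_j-w_j/\Theta_j$ lies in $\Pcal$. Since $\ev_iF_j=0$, we have $\ev_i(1-\Ucal_0)^{-1}w_j=-\Theta_j\Res(g_iP_j)$. Hence
\[\det(1-\Ucal)=\Lambda(\alpha)\det\bigl(\delta_{ij}+\Theta_j\Res(g_iP_j)\bigr).\]
The product of the values of $\ell_{x_j}$ at the other zeros of $\nfrak$ is $\nfrak'(x_j)$. Therefore $\prod\Theta_j=(-1)^n\alpha\nm\nfrak/\prod\nfrak'(x_j)$, and \eqref{dirichlet} becomes
\[M(Y_1'*\cdots*Y_n',\alpha)=\Lambda(\alpha)\det\bigl(\Res(g_iP_j)+\delta_{ij}/\Theta_j\bigr).\]

Represent $g_i$ by the series with $[g_i]=0$. By \eqref{rules},
\[\Res(g_iP_j)=\Res(\dfrak g_i\cdot F_j/Q)-\Res(g_iw_j)/\Theta_j.\]
The first term on the right, computed as a sum of residues, is $b_j(\dfrak g_i)$ with the series truncated to $\nu<D_j$. Moreover, $1/\Theta_j$ is divisible by $T^{-D_j}$. The finitely many coefficients of $\Lambda(\alpha)g_i$ which occur are polynomials in $T$, of degree bounded independently of the $x_j$. So any given coefficient of \eqref{first}, multiplied by $\Lambda(\alpha)^n$, is correct once $D$ is large.
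\end{proof}

\subsection{The functional equation}

\begin{theorem}\label{mellinthm}
For every admissible pair, the Mellin transform of $\mu=\mu_{Q,G}$ is
\[M(\mu,\alpha)=\Lambda(\alpha)\Lambda(\beta)\det\bigl((g_i,g_j^*)\bigr)_{1\leq i,j\leq n}.\]
It is a Laurent polynomial in $T$, and
\begin{equation}\label{FE}
\mu(F_{\xi,I,d})=(-1)^n\mu(F_{\xi^{-1},\Sigma\setminus I,-d})\qquad(d\in\ZZ).
\end{equation}
If $\xi=1$ and $W_I\nm c=Q\nm c$ for all $c\in\FF_q^\times$, it vanishes at $T=1$.
\end{theorem}

\begin{proof}
Apply $\Pi_1\otimes\cdots\otimes\Pi_n$ to \eqref{first}, using normalized representatives. The $j$-th column has coefficients in $B_j$, so we may apply $\Pi_j$ to that column. Since $RQ/\alpha=\beta/Q$, formula \eqref{Piproduct} gives
\[\Pi_j\bigl(c_{j,\nu-1}(\dfrak g/\alpha)(x_{j,\nu})\bigr)=\bigl(\Ccal_{\beta/Q}^{\nu-1}H_g\bigr)(x_j).\]
Hence $M(\phi,\alpha)=\Lambda(\alpha)\det(b_j^*(H_{g_i}))$. The formula now follows from \eqref{euler}, \eqref{second} and Lemma \ref{pairing}.

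We next write it without denominators. Given any class in $\Kcal/\Pcal$, take the representative $g$ with $[g]=0$. Add to $[\dfrak g]$ the polynomial $\dfrak h$, with $[h/Q]=0$, which achieves the normalization, and define $H_g$ from the result. This extends $g\mapsto H_g$ to a linear map on $\Kcal/\Pcal$, defined over $B[T,T^{-1}]$ and involving finitely many coefficients of $g$.

For $d$ large, let $\Pcal_d$ be the polynomials of degree less than $d$, and let $\Pcal_d^+:=\{H\in\Pcal:[H/Q]\in\Pcal_d\}$. Consider
\begin{align*}
\Xi:(\Pcal_d^+)^\vee\oplus\Pcal_d&\to\Pcal_d^\vee\oplus\Pcal_d^+,\\
(g,h)&\mapsto\bigl(g\circ(Q-\Ccal_\alpha),\ H_g+(Q-\Ccal_\beta)h\bigr).
\end{align*}
As a basis of $\Pcal_d^+$, take $Q$ times a basis of $\Pcal_d$ together with the Lagrange polynomials of the $x_j$. Recall that $Q-\Ccal_\alpha=(1-\kappa_\alpha)Q$, and likewise for $\beta$. Factoring out $1-\kappa_\alpha$ and $1-\kappa_\beta$ leaves a block triangular matrix, and we find
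\[\det\Xi=\pm\Lambda(\alpha)\Lambda(\beta)\det\bigl(\Res(g_j^*H_{g_i})\bigr)=\pm M(\mu,\alpha).\]
So $M(\mu,\alpha)$ is a Laurent polynomial. Our formula for it is a rational expression in $T$, which by Lemma \ref{pairing} is multiplied by $(-1)^n$ when $\alpha$ and $\beta$ are exchanged. This proves \eqref{FE}.

For the last claim, (A2) shows that $\Sigma\setminus I$ satisfies the same hypothesis as $I$. By \eqref{degG} we have $d_0(W_I/Q)+d_0(W_{\Sigma\setminus I}/Q)=d_0(R)\geq1$. By \eqref{FE} we may therefore assume that $d_0(W_I/Q)\geq1$.

By \eqref{degrees}, the operator $(W_I/Q)\sigma$ preserves the leading terms of $(\pm t^{-d_\iota(W_I/Q)})_\iota$ for suitable signs. Its iterates converge to a series $g$ over $B$ with $Qg=W_I\,\sigma g$. At $T=1$ this $g$ is normalized, so the representative used to define $H_g$ is $g+Qh$ for some $h\in\Pcal$. Then (A3) gives $H_g=-(Q-\Ccal_\beta)(Gh)$. For $d$ large, $(g,Gh)$ is thus in the kernel of $\Xi|_{T=1}$, and one of its coordinates in the monomial bases is $\pm1$. Hence $\det\Xi$ vanishes at $T=1$.
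\end{proof}

\begin{corollary}\label{modularity}
Extend $\mu_{Q,G}$ to all test functions by giving it the value zero on the functions independent of $y$. Then $\mu_{Q,G}(F|\gamma)=Q\nm{\det\gamma}\,\mu_{Q,G}(F)$ for all $\gamma\in\Gamma$. In particular, $\mu_{Q,G}\in\Mcal(W)$.
\end{corollary}

\begin{proof}
For upper triangular $\gamma$ this follows from periodicity, \eqref{eigen} and (A2). It remains to treat $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, for which $Q\nm{\det w}=(-1)^n$. The claim for $F=F_{\xi,I,d}$ is \eqref{FE}.

Adjoin nilpotent variables $\eta_1,\dots,\eta_N$ to $B$ and take $\xi=\prod(1-\eta_lt)$. Every monomial in the digits $y_1,y_2,\dots$ occurs as a coefficient of such a $\xi\nm y$. Using also the diagonal matrices, we get the claim for all $F$ with compact support in $K_\infty^\times$.

It now suffices to show that $\mu(1_Dz_I)=0$ when $D$ is a small disc around $\infty$ or $0$. For $\infty$, this holds because the translates of $1_{\{|y|\leq q^d\}}z_I$ sum to zero when $d$ is large. For $0$, the vanishing of the total mass and \eqref{eigen} give
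\[\mu(1_Dz_I)=-\sum_{c\in\FF_q^\times}(W_I/Q)\nm c\cdot M(\mu,TW_I)|_{T=1}.\]
Either the character sum vanishes, or the second factor does by Theorem \ref{mellinthm}.
\end{proof}

\section{Hecke eigenmeasures}\label{counting}

We now work over $\kk$ and prove that regular eigensystems have no other eigenmeasures.

\subsection{Multiplicities}
Fix the components on which the $x_j$ lie, subject to (A2). We regard \eqref{system} as a system in the $x_j$ and in $G$, where $G$ is taken up to scalars and $\deg G_\iota<d_\iota(R)$. The $e$ equations coming from the top coefficients of $\Ccal[RG]=G$ are linearly dependent, since the leading coefficients of $R$ have product $1$. After deleting one of them, the system is \emph{square}: it has as many equations as unknowns.

A \emph{regular solution} is an admissible pair $\mathfrak b=(Q,G)$ with $Q$ regular. We write $\Ocal_{\mathfrak b}$ for the local ring of the system at $\mathfrak b$, and call its length the \emph{multiplicity} of $\mathfrak b$.

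\begin{lemma}\label{localring}
A regular solution has finite multiplicity. The dual $\Ocal_{\mathfrak b}^\vee$ embeds as a Hecke stable subspace of $\Mcal(W)$, on which the $\mathsf{T}_\pfrak-Q\nm\pfrak$ are nilpotent. The only common eigenvectors in this subspace are the multiples of $\mu_{Q,G}$.
\end{lemma}

\begin{proof}
By (A4), a tangent vector which does not move the $x_j$ is zero. So every Artinian quotient $B$ of $\Ocal_{\mathfrak b}$ is generated by the $\theta(x_j)$. By Lemma \ref{independence}, it is also generated by the $Q\nm\pfrak$.

Let $\mu$ be the measure of the tautological pair over $B$. In \eqref{leading}, the $G(x_j)$ are units. We may choose $\hat v_j\in\Pcal_\kk$ with any prescribed jet at $x_j$ and vanishing to high order at the other $x_l$. Hence the values of $\mu$ on test functions over $\kk$ span $B$.

By Corollary \ref{modularity}, $\psi\mapsto\psi\circ\mu$ is therefore an embedding $B^\vee\to\Mcal(W)$. Lemma \ref{upperbound} bounds the length of $B$, so we may take $B=\Ocal_{\mathfrak b}$. By \eqref{eigen}, $\mathsf{T}_\pfrak$ is dual to multiplication by $Q\nm\pfrak$. A common eigenvector thus vanishes on the maximal ideal.
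\end{proof}

In particular, a regular solution is isolated. It is thus algebraic over the field generated by the coordinates of the legs.

We shall use conservation of number in the following form. If a square system over $\kk[[\delta]]$ has an isolated solution of multiplicity $l$ at $\delta=0$, its complete local ring there is free of rank $l$ over $\kk[[\delta]]$. So the solutions over an algebraic closure of $\kk((\delta))$ which specialize to it have total multiplicity $l$.

\subsection{Independent legs}

\begin{theorem}\label{generic}
Suppose that the $\theta(t_i)$, $i\in\Sigma$, are algebraically independent over $\FF_q$. Then $\Mcal(W)=\bigoplus_{\mathfrak b}\Ocal_{\mathfrak b}^\vee$, the sum being over the regular solutions, and $\dim\Mcal(W)=\st(W)$.
\end{theorem}

\begin{proof}
Distinct regular solutions have distinct eigensystems, by Lemma \ref{independence}. By Lemmas \ref{upperbound} and \ref{localring}, it is enough to show that their total multiplicity is at least $\st(W)$.

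We prove more. Let $W=\prod\ell_{t_i}^{a_i}$, with algebraically independent $\theta(t_i)$ and $0\leq a_i\leq p-1$, and with at most one $a_i>1$ on each component. Call a regular solution \emph{good} if no $x_j$ is in the orbit of any $t_i$, and $G(t_i^{p^{-\nu}})\neq0$ for all $i$ and all $\nu\geq0$. When $a_i=0$, the conditions on $t_i$ hold automatically, as the solution is algebraic over the other legs. We claim that the good solutions have total multiplicity at least $\st(W)$, and we use induction on $\sum a_i+\#\{i:a_i>0\}$.

Let $L_a$ be the $a$-th symmetric power of the standard representation of $\SL_2(\FF_q)$, and let $L_a^{(\iota)}$ be its $\iota$-th Frobenius twist. For the duration of this induction, $\st(W)$ denotes the multiplicity of $\St$ in $\bigotimes_iL_{a_i}^{(\iota_i)}$, where $\iota_i$ is the component of $t_i$. This agrees with the previous definition when all $a_i\leq1$.

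Suppose first that each component carries at most one leg with $a_i>0$. By Steinberg's tensor product theorem the representation is simple. So $\st(W)=0$, unless each component carries a leg with $a_i=p-1$. In that case $\st(W)=1$, and $Q=G=1$ is a good solution.

Otherwise some component carries legs $t_1,t_2$ with $a:=a_1\geq1$ and $a_2=1$. We choose $a$ maximal on that component, and write $W=\ell_{t_1}^a\ell_{t_2}W_0$. Put
\[W^-:=\ell_{t_1}^{a-1}W_0,\qquad W^+:=\ell_{t_1}^{a+1}W_0,\qquad W^\circ:=\ell_{t_1^p}W_0.\]
In the Grothendieck group, $L_aL_1=L_{a+1}+L_{a-1}$ for $a\leq p-2$, and $L_{p-1}L_1=L_1^{(1)}+2L_{p-2}$. Hence
\begin{equation}\label{fusion}
\st(W)=\begin{cases}\st(W^+)+\st(W^-)&\text{if }a\leq p-2,\\ \st(W^\circ)+2\st(W^-)&\text{if }a=p-1.\end{cases}
\end{equation}
On this component we identify points with their coordinates. We put $t_2=t_1+\delta$, and construct good solutions from solutions at $\delta=0$. Goodness is a conjunction of non-vanishing conditions, and each of them holds for $\delta\neq0$ as soon as it holds at $\delta=0$.

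\emph{Solutions with no root near $t_1$.} If $a\leq p-2$, the good solutions for $W^+$ deform to good solutions for $W$, with the same total multiplicity. If $a=p-1$, let $(Q,G)$ be good for $W^\circ$. By Lemma \ref{gauge}, which holds over every $B$, the pair $(Q,\ell_{t_1^p}G)$ is a regular solution for $W^+$ with the same multiplicity. It satisfies the conditions of goodness, and we deform it in the same way. This accounts for the first term in \eqref{fusion}.

\emph{Solutions with a root near $t_1$.} Let $(Q_1,G_1)$ be good for $W^-$, of multiplicity $l$. We look for solutions close to it, with one more root $x$ close to $t_1$. The integers $d_\iota(R)$ are unchanged. Near $t_1$ we write
\[RG=(t-t_1)^a(t-t_2)H(t)/(t-x)^2,\]
where $H$ is invertible because $G_1(t_1)\neq0$. Then $\Res_x(RG)=(x-t_1)^{a-1}\mathcal E$, with
\[\mathcal E:=\bigl(a(x-t_2)+(x-t_1)\bigr)H(x)+(x-t_1)(x-t_2)H'(x).\]
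We replace the equation at $x$ by $\mathcal E=0$. For $\delta\neq0$ this forces $x\neq t_1,t_2$, so the modified system is then equivalent to \eqref{system}. At $\delta=0$ and $x=t_1$, the remaining equations are those for $W^-$. Its solutions specializing to $(Q_1,G_1)$ and $x=t_1$ are therefore good. At $\delta=0$ we have
\[\mathcal E=(x-t_1)\bigl((a+1)H(x)+(x-t_1)H'(x)\bigr).\]

If $a\leq p-2$, the second factor is a unit. So we have an isolated solution of multiplicity $l$.

If $a=p-1$, then $\mathcal E=(x-t_1)^2H'(x)$. The solution is still isolated. Indeed, a curve of solutions through it cannot lie in $\{x=t_1\}$. Its generic point would then be a regular solution for $W^+$ which is not isolated, contrary to Lemma \ref{localring}. The remaining equations thus define a Cohen--Macaulay local ring of dimension one, in which $\mathcal E$ is not a zero divisor. By additivity of lengths, the multiplicity is at least $2l$.

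Conservation of number now accounts for the second term in \eqref{fusion}. The solutions we have constructed from different special solutions are distinct, since the limits of $Q$ are distinct.
\end{proof}

\subsection{Arbitrary legs}

\begin{theorem}\label{special}
Let the legs be arbitrary transcendental points over $\kk$, and let $Q$ be regular. Suppose that $0\neq\mu\in\Mcal(W)$ satisfies $\mathsf{T}_\pfrak\mu=Q\nm\pfrak\mu$ for all $\pfrak$. Then there is a $G$ such that $(Q,G)$ is admissible, and $\mu$ is a multiple of $\mu_{Q,G}$.
\end{theorem}

\begin{proof}
Add to the $\theta(t_i)$ elements of $\delta\kk[[\delta]]$ which are algebraically independent over $\kk$. We obtain a polynomial $\widetilde W$ to which Theorem \ref{generic} applies. After replacing $O:=\kk[[\delta]]$ by its normalization in a finite extension, we may assume that all regular solutions $\mathfrak b=(Q_{\mathfrak b},G_{\mathfrak b})$ for $\widetilde W$ are defined over its fraction field.

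By Lemma \ref{upperbound}, the $O$-valued measures form a lattice in $\Mcal(\widetilde W)$. It has rank $\st(W)$ and is Hecke stable. Its reduction embeds in $\Mcal(W)$, so it equals $\Mcal(W)$, again by Lemma \ref{upperbound}.

The eigenvalues $Q_{\mathfrak b}\nm\pfrak$ lie in $O$. Choosing a $\pfrak$ whose values at the integral roots of $Q_{\mathfrak b}$ are units, we see that all the roots are integral. So $Q_{\mathfrak b}$ has a reduction $\overline Q$. After scaling, $G_{\mathfrak b}$ has a reduction $\overline G\neq0$, and $\Ccal(W\overline G/\overline Q^2)=\overline G$.

Let $S$ be the set of those $\mathfrak b$ with $\overline Q\nm\pfrak=Q\nm\pfrak$ for all $\pfrak$. The generalized eigenspace containing $\mu$ has dimension $\sum_{\mathfrak b\in S}\dim\Ocal_{\mathfrak b}$, so $S$ is not empty. Let $\mathfrak b\in S$, and suppose that $\overline Q\neq Q$. By Lemma \ref{independence}, $\overline Q=Q\,\sigma(h)/h$ with $h$ vanishing at some $x_j$. Then $\Ccal_R(h^2\overline G)=h^2\overline G$, contrary to (A4).

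Hence every $\mathfrak b\in S$ specializes to one and the same regular solution $\mathfrak b_0=(Q,G)$. By conservation of number, $\dim\Ocal_{\mathfrak b_0}\geq\sum_{\mathfrak b\in S}\dim\Ocal_{\mathfrak b}$. So $\Ocal_{\mathfrak b_0}^\vee$ is the whole generalized eigenspace, and Lemma \ref{localring} concludes the proof.
\end{proof}

\begin{remark}
The proof shows that the eigenvalues of any eigenform, regular or not, have the shape $a\,\overline Q\nm a$. This agrees with B\"ockle's theorem \cite{Boc}.
\end{remark}

\section{Expansions and periods of Hecke eigenforms}\label{expansions}

\subsection{The $u$-expansion}
We return to the setting of \S\ref{cuspforms}, so that $W=\ell_\theta^{k-2}\ell_{t_1}\cdots\ell_{t_s}$ and $\kk=\KK$. Let $\bm1_0\in\Pcal$ be the idempotent of the component $0$. Let $\vartheta\in\Pcal$ be $t-\theta$ on that component and $1$ on the others. For an admissible pair $(Q,G)$ and $N\geq1$, define the rational function
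\begin{equation}\label{gammadef}
\gamma_N:=\sum\binom{N}{n_0,\dots,n_N}F_0\,\Ccal_R\bigl(F_1\,\Ccal_R(\cdots\Ccal_R(F_NG)\cdots)\bigr).
\end{equation}
The sum is over the $n_\nu\geq0$ with $\sum n_\nu=N$ and $\sum n_\nu p^{-\nu}=1$, and
\[F_\nu:=\bm1_0^{\,n_\nu}\vartheta^{c_\nu},\qquad c_\nu:=\sum_{l>\nu}n_lp^{\nu-l}\in\ZZ_{\geq0},\]
with $\bm1_0^{\,0}=1$. For example, if $q=p$, then
\[\gamma_1=G,\qquad\gamma_p=(t-\theta)G,\qquad\gamma_{2p-1}=(t-\theta)\,\Ccal_R((t-\theta)G).\]
Put
\begin{equation}\label{phidef}
\varphi:=\sum_{N_1,\dots,N_n\geq1}\binom{N_1+\cdots+N_n}{N_1,\dots,N_n}\prod_{j=1}^n\gamma_{N_j}(x_j)\cdot u^{1+N_1+\cdots+N_n},
\end{equation}
so that $\varphi=u$ when $n=0$.

Finally, let $\varpi$ be the meromorphic function whose component $\iota$, for $0\leq\iota<e$, is $\omega$ with its coefficients raised to the power $p^\iota$. It satisfies $\varpi^p=\sigma(\vartheta\varpi)$.

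\begin{theorem}\label{main}
Let $k\geq2$ and $s\geq0$.

1. Let $f\in\SSS_k(\rho_s)$ be a regular eigenform, with eigenvalues $\lambda(a)=a\,Q\nm a$. Then $\Ccal_R$ fixes a polynomial $G\neq0$, unique up to a scalar, and $\mu_f=c\,\mu_{Q,G}$ for some $c\in\KK^\times$. In $\KK[[u]]$ we have
\[[f]_1=c\,\pitilde\,\varpi(x_1)\cdots\varpi(x_n)\sum_{a\in A_+}\frac{a^k\,a(t_1)\cdots a(t_s)}{\lambda(a)}\,\varphi(az).\]

2. Every eigenform in $\SSS_2(\rho_s)$ is regular.

3. If $s=0$ or $k=2$, every regular solution $(Q,G)$ comes from an eigenform.
\end{theorem}

\begin{proof}
By Lemma \ref{residues}, part 2 follows from Theorem \ref{generic}, and part 3 follows from Corollary \ref{modularity}, \eqref{eigen} and \eqref{leading}. For $s=0$ we use that $\mu_{Q,G}$ is symmetric in equal legs. The first sentence of the conclusion of part 1 follows from Theorem \ref{special}. It remains to compute $[f]_1$.

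No $x_j$ is in the orbit of $\theta$. Indeed, $\theta$ is a leg if $k>2$, and the $\theta(x_j)$ are algebraic over $\FF_q(t_1,\dots,t_s)$ if $k=2$.

\emph{Step 1: series as linear forms.} Put $X:=\ec(z)=1/u$. We identify a series $\sum\psi_Nu^{N+1}$ with the linear form $X^N\mapsto\psi_N$ on $\KK[X]$. The definitions of $*$, $\delta_{b/a}$, $U_a$ and $V_a$ apply to these linear forms, and \eqref{VU} and Lemma \ref{formal} remain valid. On series, the change of variables formula for residues gives
\[U_a\psi=a^{-1}\sum_{b\bmod a}\psi\Bigl(\frac{z+b}a\Bigr),\qquad V_a\psi=a\,\psi(az).\]
Thus $\mathsf{T}_\pfrak[f]_1=Q\nm\pfrak[f]_1$.

Give $X^{q^i}$ the symbol $\bm1_0\tau^i\omega$. This identifies the $\FF_q$-linear polynomials in $X$ with $\KK[t]\bm1_0\omega$, and $z\mapsto az$ multiplies symbols by $a$. Define $Y_j(X^N)$ by \eqref{Ydef}, with all the symbols equal to $\bm1_0\omega$. By the cancellation noted after \eqref{Ydef}, $p$ equal symbols may be replaced by one, with its coefficients raised to the power $p$. So \eqref{Ydef} holds for all products of $\FF_q$-linear polynomials, and $U_aY_j=a(x_j)Y_j$.

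Let $\phi^\natural$ and $\mu^\natural$ be the linear forms on $\KK[X]$ built from these $Y_j$ as in \eqref{mudef}. The relation $\varpi(x_{j,\nu+1})^p=\vartheta(x_{j,\nu})\varpi(x_{j,\nu})$ gives
\[\prod_\nu\varpi(x_{j,\nu})^{n_\nu}=\varpi(x_j)\prod_\nu\vartheta(x_{j,\nu})^{c_\nu}.\]
By \eqref{Piproduct}, $\Pi_jY_j(X^N)=\varpi(x_j)\gamma_N(x_j)$. Hence $\phi^\natural=\prod\varpi(x_j)\cdot\varphi$. What we have to prove is that $\psi:=[f]_1-c\pitilde\mu^\natural$ is zero.

\emph{Step 2: $\psi$ vanishes on $\KK[X^{q^r}]$ for $r$ large.} Choose $r$ with $q^r>k$ and $|\theta(x_j)|<|\theta|^{q^r}$ for all $j$. The function $[f]_1$ is holomorphic in $X$ for $|X|>|\pitilde/\theta|$, and $\ec/\pitilde$ is an isometric automorphism of the disc $|z|<1$. Since $dX=\pitilde\,dz$, we get
\[[f]_1(X^N)=\pitilde\Res_\mfrak\bigl([f]_1\,\ec^N\,dz\bigr).\]

Let $v_l\in E$ have as its symbol the truncation of $\bm1_0\tau^r\omega$ modulo $t^l$. Let $b$ run over the $\FF_q$-span of $\theta^{-1},\dots,\theta^{-l}$. On the disc $b+\theta^{-l}\mfrak$, the function $v_l$ is the constant $\ec(b)^{q^r}$. On the annulus of this disc we have
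\[|\ec(z)^{q^rN}-\ec(b)^{q^rN}|=O(q^{-lq^r}),\qquad\|f(z)\|=O(q^{lk}).\]
The second bound holds because $f$ is bounded on the fundamental domain $|z|=|z|_\Im\geq1$, the matrices $\rho_s(\gamma)$ are isometries, and $|cz+d|\geq\min(1,|z|_\Im)$. By the residue theorem,
\[[f]_1(X^{q^rN})=\pitilde\lim_{l\to\infty}\mu_f(v_l^N).\]

By \eqref{mudef}, $\mu_{Q,G}(v_l^N)$ is a fixed polynomial in finitely many values $v_l(b/a)$ and finitely many Taylor coefficients of $\hat v_l$ at the points $x_j^{p^{-\nu}}$. These points lie inside the disc of convergence of $\tau^r\omega$. So the limit is $c\,\mu^\natural(X^{q^rN})$, as required.

\emph{Step 3: the remaining coefficients.} Put $\psi':=\prod_\pfrak(1-(W/Q)\nm\pfrak V_\pfrak)\psi$. By Lemma \ref{formal}, $U_a\psi'=Q\nm a\psi'$. The ring $\KK[X^{q^r}]$ consists of the $q^r$-th powers, so it is stable under the sums defining the $V_a$. Hence $\psi'$ vanishes on it.

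For $N\geq1$, evaluate $\psi'$ on products of $N$ $\FF_q$-linear polynomials. Through the symbols, this defines a linear form on $\KK[t]^{\otimes N}=\KK[y_1,\dots,y_N]$. It vanishes on the ideal generated by
\[\prod_{i=1}^N\prod_{l=0}^{r-1}(y_i-\theta^{q^l})\qquad\text{and}\qquad a(y_1)\cdots a(y_N)-Q\nm a\quad(a\in A_+).\]
By Lemma \ref{independence} these polynomials have no common zero, since no $x_j$ is in the orbit of $\theta$. By the Nullstellensatz, the linear form is zero. Hence $\psi'=0$ and $\psi=0$.
\end{proof}

Together with Theorem \ref{mellinthm}, this determines the Mellin transforms of $\mu_f$ as well.

\subsection{Periods and special values}
A scalar eigenform can be normalized by its $u$-expansion or by its residues, and its period compares the two normalizations. Let $\overline K$ be the algebraic closure of $K$ in $\CC_\infty$. Put
\[L(f,j):=\sum_{d\geq0}\ \sum_{a\in A_+,\ \deg a=d}\lambda(a)a^{-j}.\]
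This is the series obtained by expanding $\prod_\pfrak(1-\lambda(\pfrak)\pfrak^{-j})^{-1}$.

\begin{corollary}\label{periods}
Let $f$ be a regular scalar eigenform of weight $k$ and type $m$. It can be scaled so that its $u$-expansion has coefficients in $\overline K$. Do so, and put
\[\omega_f:=\bigl(\pitilde\,\varpi(x_1)\cdots\varpi(x_n)\bigr)^{-1}.\]
Then $\Res_D(z^if(z)\,dz)\in\overline K\omega_f$ for all discs $D$ and all $0\leq i\leq k-2$. Moreover,
\[L(f,j)\in\overline K\,\pitilde^{\,j}\omega_f\qquad\text{for all }j\geq2\text{ with }j\equiv m\pmod{q-1}.\]
\end{corollary}

\begin{proof}
The pair $(Q,G)$ can be defined over $\overline K$. So can $\mu_{Q,G}$ and $\varphi$, and the first two claims follow from Theorem \ref{main}.

Write $x_l=y_l^{p^{\iota_l}}$, with $y_l$ on the component $0$ and $0\leq\iota_l<e$. Then $a(x_l)=a(y_l)^{p^{\iota_l}}$ and $\varpi(x_l)=\omega(y_l)^{p^{\iota_l}}$. Put $N=\sum p^{\iota_l}$. Comparing $U_c\mu_f=c^{m-1}\mu_f$ with \eqref{eigen} gives $N\equiv m-1\pmod{q-1}$.

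Angl\`es and Pellarin \cite{AP} proved the following, for $i\geq1$ with $i\equiv N\pmod{q-1}$. The series $\sum_{a\in A_+}a(t_1)\cdots a(t_N)a^{-i}$, summed by degree, is entire. Its product with $\pitilde^{-i}\omega(t_1)\cdots\omega(t_N)$ is a rational function over $K$, with poles only along the hyperplanes $t_l=\theta^{q^\nu}$. For $N=0$ this is Carlitz's theorem. Take $i=j-1$ and evaluate at the $y_l$, each repeated $p^{\iota_l}$ times.
\end{proof}

\subsection{Examples: eigenforms without $A$-expansions}
Let $q=p$ be odd and $s=0$. Let $n,r\geq1$, and let $a_1,a_2\leq p-1$ satisfy $a_1+a_2=p-1+2n$. We take $k=2+a_1+a_2p^r$. The polynomial
\[J(y):=\sum_{i=0}^n(-1)^i\binom ni^2\binom{a_1}i^{-1}y^i\in\FF_p[y]\]
satisfies the hypergeometric equation
\[y(1-y)J''+((a_1+a_2)y-a_1)J'=n^2J.\]
Since $n<a_2+1\leq p$, its roots $\zeta_1,\dots,\zeta_n$ are simple and different from $0$ and $1$. Put
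\[x_j:=\theta+\zeta_j(\theta^{p^r}-\theta),\qquad R_0:=(\theta-t)^{a_1}(\theta^{p^r}-t)^{a_2}/Q^2.\]
The $x_j$ are distinct polynomials in $\theta$ of the same degree, and they are not monomials. So (A1) holds.

The differential equation says that $R_0$ has no residues. As $R_0$ is monic of degree $p-1$, we get $\Ccal(R_0)=1$, and by \eqref{degG} the polynomials fixed by $\Ccal_{R_0}$ are the constants. By repeated use of Lemma \ref{gauge}, $Q$ belongs to a regular solution in weight $k$. Up to a scalar, we may compute $\varphi$ with $R_0$ and $1$ in place of $R$ and $G$.

Theorem \ref{main} now gives a cusp form of weight $k$ with eigenvalues $\pfrak\cdot\pfrak(x_1)\cdots\pfrak(x_n)$, namely
\[\sum_{a\in A_+}\frac{a^{k-1}}{a(x_1)\cdots a(x_n)}\,\varphi(az).\]
By Lemma \ref{independence} these eigenvalues are not of the form $\pfrak^l$ with $l$ fixed. So by \cite{Pet} none of these forms has an $A$-expansion.

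The first case is $p=3$, $n=r=1$, $a_1=a_2=2$. Here $k=10$ and $x_1=-\theta-\theta^3$. With $d:=\theta-\theta^3$, formula \eqref{gammadef} gives
\[\varphi=u^2+du^4+\frac{d^2}{d^2+1}(u^6-du^8)+\cdots.\]
The three polynomials $a$ of degree one contribute $\frac{d^2-1}{d^2+1}(u^6-du^8)+\cdots$. The denominators cancel, and the sum is
\[u^2+du^4-u^6+du^8+\cdots.\]
This agrees with the expansion of $gh^2$ obtained from those of Gekeler's forms $g$ and $h$ in \cite{Gek}.

\end{document}
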